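\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\su}{\subseteq}
\newcommand{\Ack}{\operatorname{Ack}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{abstheorem}{Theorem}

\begin{document}

\title{A short proof of the threshold for Ackermannian Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $g:\N\to\N$, let $\nu_g(k)$ be the least $N$ such that every coloring
of the pairs $m<n<N$ with $c(m,n)\le g(m)$ has a min-homogeneous set of size
$k$. Kojman and Omri found that the passage of $\nu_g$ from primitive
recursive to Ackermannian growth is governed by how soon $g$ falls below the
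roots $n^{1/t}$. We give a short proof, based on a way of gluing colorings so
that a min-homogeneous set meets at most two of the pieces.

Their criterion, which asks $g$ to fall below $n^{1/t}$ \emph{and stay there},
is sufficient for every $g$. It is also necessary when $g(n)=n^{1/\beta(n)}$
with $\beta$ weakly increasing. We prove both assertions. For general weakly
increasing $g$ we show by an example that it is not necessary, and we prove
the correct statement:

\begin{abstheorem}
For weakly increasing $g$, the function $\nu_g$ has a primitive recursive
bound if and only if the least $n\ge t$ with $g(n)<\lfloor n^{1/t}\rfloor$
exists for all $t\ge1$ and has a primitive recursive bound in $t$.
\end{abstheorem}

The same argument gives an exact criterion with no assumption on $g$ at all.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns colorings of pairs in which the smaller member of a pair
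determines how many colors are available. We use $N$ also for the set
$\{0,\dots,N-1\}$, write $[X]^2$ for the set of pairs from $X$, and write
$c(m,n)$, with $m<n$, for the color of $\{m,n\}$.

\begin{definition}
Let $g:\N\to\N$ and $X\su\N$. A coloring $c:[X]^2\to\N$ is
\emph{$g$-regressive} if $c(m,n)\le g(m)$ for all $m<n$ in $X$. A set $H\su X$
is \emph{min-homogeneous} if $c(m,n)=c(m,n')$ whenever $m<n<n'$ are in $H$.
The \emph{$g$-regressive Ramsey number} $\nu_g(k)$ is the least $N$ such that
every $g$-regressive coloring of $[N]^2$ has a min-homogeneous set of size $k$.
\end{definition}

These numbers exist by the pigeonhole principle and compactness. Their growth
is measured against the functions
\[
A_1(x)=x+1,\qquad A_{i+1}(x)=A_i^{(x)}(x),\qquad \Ack(t)=A_t(t),
\]
where $f^{(j)}$ is the $j$-th iterate of $f$. Clearly $A_i(x)\ge x$. The one
outside result on which the proof rests is classical (see \cite{c}).

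\begin{fact}\label{ack}
The function $\Ack$ is increasing, and for every primitive recursive $f$ we
have $f(t)<\Ack(t)$ for all large $t$.
\end{fact}

Call a function with values in $\N\cup\{\infty\}$ \emph{p.r.\ bounded} if it
lies everywhere below some primitive recursive function. If $g$ is primitive
recursive and $\nu_g$ is p.r.\ bounded, then $\nu_g$ is itself primitive
recursive, by bounded search.

\medskip

Kanamori and McAloon \cite{km} proved that for $g(n)=n$ the function $\nu_g$
eventually dominates all primitive recursive functions. Kojman and Shelah
\cite{ks} found an elementary proof, and Caicedo \cite{ca} a simpler one. For
constant $g$, in contrast, $\nu_g$ is at most exponential. To describe what
happens in between, we name two crossing points.

\begin{definition}
For $t\ge1$ let
\[
D_t=\{n\ge t: g(n)<\lfloor n^{1/t}\rfloor\}=\{n\ge t:(g(n)+1)^t\le n\}.
\]
Let $L_t$ be the least element of $D_t$, and let $M_t$ be the least $M$ with
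$[M,\infty)\su D_t$. The minimum of the empty set is $\infty$.
\end{definition}

Thus $t\le L_t\le M_t$, and $L_t\le L_{t+1}$ because $D_{t+1}\su D_t$. Whether
$M_t$ is p.r.\ bounded does not depend on the requirement $n\ge t$. Nor does it
depend on rounding the root, since
\begin{equation}\label{root}
n^{1/(2t)}+1\le n^{1/t}\qquad\text{for } n\ge 4^t.
\end{equation}

The main theorem of Kojman and Omri \cite{ko} says that $\nu_g$ is p.r.\
bounded if and only if $M_t$ is. It is stated once for weakly increasing $g$,
and once for $g$ eventually below every root. \emph{In both forms the ``only
if'' part is false}; see Claim~\ref{example}. The lower bounds of \cite{ko}
concern functions $n^{1/\beta(n)}$ with $\beta$ weakly increasing, and the
later paper of Kojman, Lee, Omri and Weiermann \cite{klow} gives the threshold
for that family. Theorem~\ref{main} below proves the ``if'' part for every $g$
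and the equivalence for that whole family. It also shows that the equivalence
holds for all weakly increasing $g$ once $M_t$ is replaced by $L_t$.
Theorem~\ref{general} removes monotonicity.

\medskip

The difficulty is in the lower bound. The proof in \cite{ko}, following
\cite{ks}, slows the Ackermann hierarchy down so that it fits the available
colors. It codes a level and a distance into each color, and then shows by
nested inductions that the slowed hierarchies are still Ackermannian (see also
\cite{ow}). Pelupessy \cite{p} has a more uniform proof, valid also for the
hypergraph version of \cite{clw}. It compresses a regressive coloring and
combines it with three auxiliary ones, taking as inputs the Kanamori--McAloon
theorem and a lower bound for constant $g$.

We need none of these ingredients. Lemma~\ref{glue} glues $C^t$ colorings using
only $C$ colors, at the cost of a factor $2^t$ in the size of min-homogeneous
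sets. So $x^{1/t}$ colors suffice to glue $x$ intervals, and this is exactly
the recursion that defines the ordinary functions $A_i$. The exponential cost
makes our numerical bounds weaker than the earlier ones, but it has no effect
on primitive recursiveness.

Several ideas are borrowed. The upper bound is the standard one, as in
\cite{ko}. Cutting an interval along the iterates of a function, and letting a
color record the piece that contains the larger point, goes back to \cite{ks}.
Induction by joining colorings of consecutive intervals is the method of
\cite{ca}. The iteration in Lemma~\ref{glue} is a form of the familiar coloring
by base-$C$ digits. The comparison with $\Ack$ in the proof of
Theorem~\ref{main} is the usual sharpening argument, isolated in \cite{p}.

\section{The Results}

Throughout, $g:\N\to\N$ is arbitrary unless we say otherwise, and $k,t\ge1$.

\subsection{Min-Homogeneity}

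We start with the upper bound. Call a finite set $X\su\N$ \emph{$k$-crowded} if
$|X|\ge k$ and $(g(m)+1)^k\le|X|$ for all $m\in X$.

\begin{lemma}\label{pigeon}
If $N$ has a $k$-crowded subset, then $\nu_g(k)\le N$.
\end{lemma}

\begin{proof}
Let $X\su N$ be $k$-crowded, let $c$ be $g$-regressive, and put
$C=1+\max_{m\in X}g(m)$, so that $|X|\ge C^k$. If $C=1$, then $X$ is
min-homogeneous. Let $C\ge2$. From a subset of $X$ with at least $C^j$ points,
$j\ge1$, remove the least point $m$ and keep a largest set of remaining points
on which $c(m,\cdot)$ is constant. At least $\lceil(C^j-1)/C\rceil=C^{j-1}$
points are kept. Starting from $X$ we can do this $k$ times, and the removed
points form a min-homogeneous set.
\end{proof}

\begin{corollary}\label{upper}
We have $\nu_g(k)\le 2M_{2k}$. If $g$ is weakly increasing, then
$\nu_g(k)\le L_k$.
\end{corollary}

\begin{proof}
If $M=M_{2k}$ is finite, then $[M,2M)$ is $k$-crowded, since $M\ge2k$ and its
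elements satisfy $(g(m)+1)^{2k}\le m<M^2$. If $g$ is weakly increasing and
$L=L_k$ is finite, then $[0,L)$ is $k$-crowded, since $L\ge k$ and
$(g(L)+1)^k\le L$.
\end{proof}

Now for the lower bound. Call a finite set $X\su\N$ \emph{$k$-bad} if there is
a $g$-regressive coloring of $[X]^2$ whose min-homogeneous sets all have at
most $k$ elements. Subsets of a $k$-bad set are $k$-bad, so if $N$ is $k$-bad
then $N<\nu_g(k+1)$.

\begin{lemma}\label{glue}
Suppose that $X$ is a disjoint union of at most $C^t$ sets, each of them
$k$-bad, and that $g(m)+1\ge C$ for all $m\in X$. Then $X$ is $2^tk$-bad.
\end{lemma}

\begin{proof}
First let $t=1$, and number the pieces by integers below $C$. Inside each piece
use a coloring which shows that it is $k$-bad. For $m<n$ in different pieces,
let $c(m,n)$ be the number of the piece containing $n$. This coloring is
$g$-regressive. Let $H$ be min-homogeneous with least element $m$. All $n\in H$
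outside the piece of $m$ have the same value $c(m,n)$, so they lie in a single
piece. Hence $H$ meets at most two pieces, and $|H|\le2k$.

For $t>1$, arrange the pieces in $C$ groups of at most $C^{t-1}$ each. By
induction the union of each group is $2^{t-1}k$-bad. Apply the case $t=1$ to
these unions.
\end{proof}

\begin{lemma}\label{intervals}
Suppose that $(g(n)+1)^t\ge n$ whenever $t\le n<N$. Then $[x,A_i(x))\cap N$ is
$2^{t(i-1)}$-bad for all $i\ge1$ and $x\ge t$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=1$ the set has at most one point. By the
definition of $A_{i+1}$, the set $X=[x,A_{i+1}(x))\cap N$ is the disjoint union
of the $x$ sets
\[
[y,A_i(y))\cap N,\qquad y=x,\ A_i(x),\ \dots,\ A_i^{(x-1)}(x),
\]
and each of these is $2^{t(i-1)}$-bad by the induction hypothesis. Put
$C=\lceil x^{1/t}\rceil$, so that $x\le C^t$. Every $m\in X$ satisfies
$g(m)+1\ge m^{1/t}\ge x^{1/t}$, and therefore $g(m)+1\ge C$. By
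Lemma~\ref{glue}, $X$ is $2^{ti}$-bad.
\end{proof}

\begin{corollary}\label{lower}
The set $N_t=\min\{L_t,\Ack(t)\}$ is $2^{t^2}$-bad. In particular,
\[
\min\{L_t,\Ack(t)\}<\nu_g(2^{t^2}+1).
\]
\end{corollary}

\begin{proof}
Since $N_t\le L_t$, Lemma~\ref{intervals} applies with $N=N_t$. Taking $i=x=t$,
we see that $[t,N_t)$ is $2^{t(t-1)}$-bad. Give color $0$ to the pairs whose
smaller point is below $t$. A min-homogeneous subset of $N_t$ then has at most
$t+2^{t(t-1)}\le2^{t^2}$ elements.
\end{proof}

The threshold theorem follows by putting the two corollaries together. For
$\beta:\N\to(0,\infty)$ write $\beta^{-1}(t)=\min\{n:\beta(n)\ge t\}$.

\begin{theorem}\label{main}
Let $g:\N\to\N$.
\begin{enumerate}
\item If $M_t$ is p.r.\ bounded, then so is $\nu_g$. If $\nu_g$ is p.r.\
bounded, then so is $L_t$.
\item If $g$ is weakly increasing, then $\nu_g$ is p.r.\ bounded if and only if
$L_t$ is.
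\item If $g(n)=\lfloor n^{1/\beta(n)}\rfloor$ with $\beta:\N\to(0,\infty)$
weakly increasing, then $\nu_g$ is p.r.\ bounded if and only if $M_t$ is, and
if and only if $\beta^{-1}$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first assertion is immediate from Corollary~\ref{upper}. For the
second, let $\nu_g\le f$ with $f$ primitive recursive. By Corollary~\ref{lower}
and Fact~\ref{ack}, for all large $t$,
\[
\min\{L_t,\Ack(t)\}<f(2^{t^2}+1)<\Ack(t),
\]
so that $L_t<f(2^{t^2}+1)$. As $L_t$ is weakly increasing, adding a constant
gives a bound for all $t$.

(2) Combine (1) with the inequality $\nu_g(k)\le L_k$ of Corollary~\ref{upper}.

(3) If $n\ge1$ and $\beta(n)<t$, then $g(n)+1>n^{1/t}$, so $n\notin D_t$. If
$\beta(n)\ge2t$ and $n\ge4^t$, then $n\in D_t$ by \eqref{root}. Hence
\begin{equation}\label{beta}
\beta^{-1}(t)\le L_t\qquad\text{and}\qquad M_t\le\max\{\beta^{-1}(2t),4^t\}.
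\end{equation}
So a primitive recursive bound passes from $L_t$ to $\beta^{-1}$, and from
$\beta^{-1}$ to $M_t$. Together with (1) this closes the cycle.
\end{proof}

The stronger conclusions drawn in \cite{ko} for $g(n)=\lfloor n^{1/s}\rfloor$
and for $\beta^{-1}(t)=\Ack(t+3)$ also follow. By \eqref{beta}, both are cases
of the next statement.

\begin{corollary}
Suppose that $L_t$ eventually dominates every primitive recursive function.
Then there is a single $g$-regressive coloring of $[\N]^2$ such that, for every
primitive recursive $f$ and all large $m$, each min-homogeneous $H\su m$
satisfies $f(|H|)<m$. In particular, $\nu_g$ eventually dominates every
primitive recursive function.
\end{corollary}

\begin{proof}
Put $N_0=0$. Color each interval $[N_{t-1},N_t)$ as in Corollary~\ref{lower},
and all other pairs by $0$. We may assume that $f$ is increasing. If
$N_{t-1}\le m<N_t$ and $H\su m$ is min-homogeneous, then $|H|\le t2^{t^2}$. For
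large $t$ we have $f(t2^{t^2})<N_{t-1}\le m$. For the last assertion take
$m=\nu_g(k)$.
\end{proof}

\subsection{A Counterexample}

We show that $L_t$ cannot be replaced by $M_t$ in Theorem~\ref{main}(2). The
reason is that one long flat stretch of $g$ bounds $\nu_g(k)$, whatever $g$
does afterwards.

\begin{claim}\label{example}
There is a weakly increasing $g$ such that $\Ack(t)<M_t<\infty$ for all $t$,
and yet $\nu_g$ is p.r.\ bounded.
\end{claim}

\begin{proof}
Let $h(x)=(x+1)^x$. Define
\[
b_1=2,\qquad n_t=b_t^{\,t},\qquad b_{t+1}=\max\{\Ack(t+1),\,h(n_t)+1\}.
\]
Put $g(n)=0$ for $n<n_1$, and $g(n)=b_t$ for $n_t\le n<n_{t+1}$. Then $g$ is
weakly increasing and $g(n)\le n$. Since $g(n_t)=n_t^{1/t}$, we have
$M_t>n_t\ge\Ack(t)$. Since $g(n)\le n^{1/(2t)}$ for all $n\ge n_{2t}$,
inequality \eqref{root} shows that $M_t$ is finite.

Fix $k$. If some $n_s$ lies in $(k,h(k)]$, let $x=n_s$. Otherwise let $x=k$. In
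both cases $k\le x\le h(k)$, and $g$ is constant on $[x,h(x)]$. Thus
\[
\bigl(g(h(x))+1\bigr)^k=(g(x)+1)^k\le(x+1)^x=h(x),
\]
so $h(x)\in D_k$. By Corollary~\ref{upper}, $\nu_g(k)\le L_k\le h(h(k))$.
\end{proof}

Since the graph of $\Ack$ is primitive recursive, this $g$ is primitive
recursive, and hence so is $\nu_g$.

\subsection{Arbitrary Functions}

Lemma~\ref{glue} allows the pieces to be interleaved in any way. This lets us
drop monotonicity, and shows that $\nu_g$ is p.r.\ bounded only when
Lemma~\ref{pigeon} already proves it. Let $P_t$ be the least $N$ that has a
$t$-crowded subset, or $\infty$ if there is none.

\begin{theorem}\label{general}
For every $g:\N\to\N$, the function $\nu_g$ is p.r.\ bounded if and only if
$P_t$ is.
\end{theorem}

\begin{proof}
Lemma~\ref{pigeon} gives $\nu_g(t)\le P_t$. Conversely, let
$N=\min\{P_t-1,\Ack(t)\}$, and list the elements of $N$ as $p_0,\dots,p_{N-1}$
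so that $g(p_0)\le\dots\le g(p_{N-1})$. For $t\le n<N$ the set
$\{p_0,\dots,p_n\}$ is not $t$-crowded, so $(g(p_n)+1)^t>n$. The induction in
Lemma~\ref{intervals}, with each point $n$ replaced by $p_n$, now shows that
\[
\{p_n:n\in[x,A_i(x))\cap N\}
\]
is $2^{t(i-1)}$-bad for all $i\ge1$ and $x\ge t$. Take $i=x=t$, and add the at
most $t$ remaining points, giving color $0$ to the new pairs. Then $N$ is
$2^{t^2}$-bad, and so
\[
\min\{P_t-1,\Ack(t)\}<\nu_g(2^{t^2}+1).
\]
If $\nu_g\le f$ with $f$ primitive recursive, then Fact~\ref{ack} gives
$P_t\le f(2^{t^2}+1)$ for all large $t$. Since $P_t$ is weakly increasing, it
is p.r.\ bounded.
\end{proof}

\end{document}
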